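\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Frequent Directions: Short Proofs of Accuracy and Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frequent Directions reads a matrix $A\in\R^{n\times d}$ row by row and keeps a sketch
$B\in\R^{\ell\times d}$. Ghashami, Liberty, Phillips, and Woodruff proved that for all $k<\ell$
\[
\|A^TA-B^TB\|\le \frac{\|A-A_k\|_F^2}{\ell-k}
\qquad\text{and}\qquad
\|A-\pi_B^k(A)\|_F^2\le\Big(1+\frac{k}{\ell-k}\Big)\|A-A_k\|_F^2 ,
\]
and that neither guarantee can be met in less space, up to the word size.
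We give a short, self-contained proof of this whole result.
Both error bounds are read off one scalar inequality, and both space lower bounds follow from
one moment estimate for random signs.

The main gain is in the $\Omega(kd/\eps)$ lower bound for $(1+\eps)$-approximate rank $k$
projection, where one triangle inequality replaces several pages of perturbation analysis.
The new proof also applies to algorithms that output only a subspace, of dimension up to a small
constant times $d$, which contains a good rank $k$ approximation.
\end{abstract}

\section{Introduction}

In the row-update streaming model, an algorithm sees the rows of a matrix $A$ once, in order, and
has too little memory to keep them. A basic task is to finish with a $k$-dimensional subspace that
fits the rows almost as well as the best one. Frequent Directions, a matrix version of the
Misra--Gries frequent items algorithm~\cite{MG82}, does this deterministically. It was introduced
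by Liberty~\cite{Lib13}. Ghashami and Phillips~\cite{GP14} showed that it achieves relative error
$1+\eps$ with $O(k/\eps)$ rows, and Woodruff~\cite{Woo14} showed that $\Omega(kd/\eps)$ bits are
necessary. These results were unified and extended in~\cite{GLPW16}.

The two halves of the result have had very different proofs. The error analysis is short, and
Liberty~\cite{Lib22} later reduced its covariance part to a few lines. The $\Omega(kd/\eps)$ lower
bound is long. It shows that every near-optimal projection is close to the optimal one on most
blocks of a hard instance, tracks sixteen auxiliary constants, computes singular vectors
explicitly, and finally decodes one input bit to solve the \textsf{Index} problem. We know of no
shorter proof for general $k$.

Our observation is that there is no need to locate the optimal projection or to decode anything.
It is enough to show that the output captures a small constant fraction of the squared length of
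$k$ random rows. This follows by comparing the input with the matrix in which those rows' random
entries are erased.

\subsection{Notations and preliminaries}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm,
and $\preceq$ for the positive semidefinite order. The singular values of $A$ are
$\sigma_1(A)\ge\sigma_2(A)\ge\cdots$, padded with zeros. Its truncated SVD $A_k$ is a best
approximation of rank at most $k$, with $A_0=0$. Projections are always orthogonal, so
$\|A-AP\|_F^2=\|A\|_F^2-\|AP\|_F^2$. We set $\pi_B^k(A)=AP$, where $P$ projects onto the row span of
$B_k$. We use freely that $M\preceq M'$ implies the same inequality between the $j$th largest
eigenvalues of $M$ and $M'$.

An algorithm \emph{uses $s$ bits} if its memory takes at most $2^s$ values. Its random coins are
free and may be reread at any time. The upper bounds count real words and assume exact arithmetic,
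as in~\cite{GLPW16}. Throughout, $\ell\le d$.

\subsection{Main results}
The first theorem contains both error bounds of~\cite{GLPW16}.

\begin{theorem}\label{thm:upper}
For every $A\in\R^{n\times d}$ and every $0\le k<\ell$, the Frequent Directions sketch $B$ satisfies
\[
0\preceq A^TA-B^TB\preceq\frac{\|A-A_k\|_F^2}{\ell-k}\,I
\qquad\text{and}\qquad
\|A-\pi_B^k(A)\|_F^2\le\frac{\ell}{\ell-k}\,\|A-A_k\|_F^2 .
\]
\end{theorem}

Taking $\ell=\lceil k+k/\eps\rceil$ gives relative error $1+\eps$ in $O(kd/\eps)$ words for
$\eps\le1$. The next two theorems are the matching lower bounds.

\begin{theorem}\label{thm:cov}
Let $0\le k<\ell\le d$ and $\ell\ge2$. Suppose that for every $A$ an algorithm, streaming or not,
produces with probability at least $2/3$ a matrix $B\in\R^{\ell\times d}$ with
$\|A^TA-B^TB\|\le\|A-A_k\|_F^2/(\ell-k)$. Then its representation of $B$ uses $\Omega(d\ell)$ bits.
For $\ell\ge5$ this holds whatever the number of rows of $B$.
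\end{theorem}

The choice $\ell=k+\lfloor1/\eps\rfloor$ gives the form $\Omega(dk+d/\eps)$ for error
$\eps\|A-A_k\|_F^2$. The value $\ell=1$ must be excluded, since $B=0$ then meets the guarantee.

Call a subspace $W\subseteq\R^d$ \emph{good} for $A$ if some projection $P$ of rank at most $k$,
with range inside $W$, satisfies $\|A-AP\|_F^2\le(1+\eps)\|A-A_k\|_F^2$.

\begin{theorem}\label{thm:main}
Let $1\le k<d$, $\eps>0$, and $r=\max\{k,\lfloor 10^{-6}d\rfloor\}$. Suppose that for every $A$ a
one-pass row-update algorithm outputs, with probability at least $2/3$, a good subspace of
dimension at most $r$. Then it uses
\[
\Omega\big((d-k)\min\{d,\,k/\eps\}\big)
\]
bits. In particular, if $d\ge\max\{2k,k/\eps\}$, then guaranteeing
$\|A-\pi_B^k(A)\|_F^2\le(1+\eps)\|A-A_k\|_F^2$ takes $\Omega(kd/\eps)$ bits.
\end{theorem}

The last sentence follows by taking $W$ to be the row span of $B_k$. It is the lower bound
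of~\cite{Woo14,GLPW16}, whose proof assumes $d\ge k/\eps$ and, for large $\eps$, $d\ge3k$. Our hard
inputs have integer entries of magnitude $O(\sqrt d)$. No constant has been optimized.

\section{Frequent Directions}
The algorithm has one nontrivial operation. To \emph{shrink} a matrix $B=U\Sigma V^T$, put
$\delta=\sigma_\ell^2(B)$, replace $B$ by $\sqrt{\max(\Sigma^2-\delta I,0)}\,V^T$, and discard the
zero rows. Fewer than $\ell$ rows remain.

\begin{algorithm}[h]
\caption{Frequent Directions~\cite{Lib13,GLPW16}}
\begin{algorithmic}
\STATE $B\leftarrow$ the matrix with no rows
\FOR{each row $a$ of $A$}
\STATE append $a$ to $B$, then shrink $B$
\ENDFOR
\STATE \textbf{return} $B$, padded with zeros to $\ell$ rows
\end{algorithmic}
\end{algorithm}

\subsection{Error Bound}
Both errors are controlled by the single number $L=\|A\|_F^2-\|B_k\|_F^2$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
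A shrink subtracts $D=V\min(\Sigma^2,\delta I)V^T$ from $B^TB$. The top $\ell$ eigenvalues of $D$
equal $\delta$, so $0\preceq \ell D\preceq\tr(D)\,I$. This condition is preserved by addition. It
therefore holds for the sum $A^TA-B^TB$ of all the subtracted matrices, whose trace is at most $L$:
\begin{equation}\label{eq:sandwich}
B^TB\;\preceq\; A^TA\;\preceq\; B^TB+(L/\ell)\,I .
\end{equation}
Adding the top $k$ eigenvalues gives $\|A_k\|_F^2\le\|B_k\|_F^2+kL/\ell$. Equivalently,
\[
L\le\|A-A_k\|_F^2+\frac k\ell L,\qquad\text{so}\qquad L\le\frac{\ell}{\ell-k}\|A-A_k\|_F^2 .
\]
The first claim is now~\eqref{eq:sandwich}. For the second, let $P$ project onto the row span of
$B_k$. Then $\|A-AP\|_F^2=\|A\|_F^2-\|AP\|_F^2\le\|A\|_F^2-\|BP\|_F^2=L$.
\end{proof}

\section{Running Time and Merging Sketches}
The proof used only that $A^TA-B^TB$ is a sum of matrices removed by shrinks. It thus applies
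unchanged to the two variants described in~\cite{GLPW16}. In the fast variant we shrink only when
$B$ reaches $2\ell$ rows, and once at the end if $\ell$ or more rows are left. There are
$O(n/\ell)$ shrinks, each an SVD costing $O(d\ell^2)$ operations, for a total of $O(nd\ell)$. In the
parallel variant we merge sketches of disjoint sets of rows by stacking them and shrinking. Any
order of merges gives the guarantees of Theorem~\ref{thm:upper}.

\section{Space Lower Bounds}
Our one probabilistic tool says that subspaces described by few bits cannot capture much of a
family of random sign vectors.

\begin{lemma}\label{lem:bits}
Let $x_1,\dots,x_m$ be independent and uniform in $\{\pm1\}^w$, viewed in $\R^d$ by prepending
$d-w$ zeros. Let $Q_1,\dots,Q_m$ be projections of rank at most $r$. They may depend on all the
$x_i$, but the tuple $(Q_1,\dots,Q_m)$ takes at most $2^s$ values. Then
\[
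\E\sum_{i=1}^m\|Q_ix_i\|^2\le 3\,(s+mr/2).
\]
\end{lemma}
\begin{proof}
Let $Q$ be a fixed projection of rank at most $r$, and let $g$ be a standard Gaussian vector in its
range. Since $\cosh t\le e^{t^2/2}$,
\[
\E_{x_i}\, e^{\|Qx_i\|^2/4}=\E_g\E_{x_i}\, e^{\langle g,x_i\rangle/\sqrt2}
\le\E_g\, e^{\|g\|^2/4}\le2^{r/2}.
\]
Put $Z=\sum_i\|Q_ix_i\|^2$. For a fixed tuple, independence gives $\E e^{Z/4}\le2^{mr/2}$. For a
tuple that depends on the $x_i$, bound $e^{Z/4}$ by the sum over its $2^s$ possible values to get
$\E e^{Z/4}\le2^{s+mr/2}$. Jensen's inequality and $4\ln2<3$ finish the proof.
\end{proof}

When the $Q_i$ come from a randomized algorithm, we apply the lemma for each setting of the coins
and average. The lemma also supplies the usual bound on the norm of a sign matrix.

\begin{corollary}\label{cor:norm}
If $X$ is uniform in $\{\pm1\}^{m\times w}$ and $m\le w$, then $\E\|X\|^2\le34w$.
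\end{corollary}
\begin{proof}
By comparing volumes, a maximal $\frac12$-separated set of unit vectors in $\R^w$ has at most $5^w$
points. Let $u$ maximize $\|Xu\|$ over this set. Then $\|X\|\le\|Xu\|+\|X\|/2$. Lemma~\ref{lem:bits}
with every $Q_i=uu^T$ gives $\E\|X\|^2\le4\,\E\|Xu\|^2\le12(w\log_25+m/2)\le34w$.
\end{proof}

We begin with the covariance bound, which is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Let $A$ be uniform in $\{\pm1\}^{m\times d}$ with $m\le\ell$, let $x_i$ be its rows, and suppose $B$
is represented by $s$ bits. Keeping $k$ rows shows $\|A-A_k\|_F^2\le\max\{m-k,0\}\,d$. Hence the
permitted error is at most $\eta=md/\ell$.

For $\ell\ge5$, take $m=\lfloor\ell/5\rfloor$ and let $Q$ project onto the row span of $B_m$. On
success, $\sigma_{m+1}^2(B)\le\sigma_{m+1}^2(A)+\eta=\eta$. Every unit vector $u$ with $Qu=0$ then
has $\|Au\|^2\le\|Bu\|^2+\eta\le2\eta\le2d/5$, so $\|Qx_i\|^2\ge3d/5$ for all $i$.
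Lemma~\ref{lem:bits} gives $\frac23\cdot\frac35md\le3s+\frac32m^2\le 3s+\frac3{10}md$. Thus
$s\ge md/30=\Omega(d\ell)$.

For $2\le\ell\le4$, take $m=1$ and let $Q$ project onto the row span of $B$. On success,
$\|x_1-Qx_1\|^2\le\eta\le d/2$. The lemma gives $d/3\le3(s+2)$, so $s=\Omega(d)$.
\end{proof}

\subsection{A Simple Lower Bound}
Inputs of rank at most $k$ already settle the cases where $\eps$ or $k/d$ is not small.

\begin{lemma}\label{lem:simple}
An algorithm as in Theorem~\ref{thm:main} uses $s\ge k(d-r)/3$ bits.
\end{lemma}
\begin{proof}
Let $A$ be uniform in $\{\pm1\}^{k\times d}$. Since $A=A_k$, a good subspace contains all $k$ rows.
A subspace of dimension at most $r$ contains at most $2^r$ sign vectors, because some $r$
coordinates determine its elements. For fixed coins there are at most $2^s$ outputs, so
$2/3\le2^{s-k(d-r)}$. As $k(d-r)\ge1$, the claim follows.
\end{proof}

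\subsection{Intuition for Main Lower Bound}
We use Woodruff's instance~\cite{Woo14} with a different scaling. The stream begins with
$m\approx k/\eps$ rows $\tau e_i+x_i$, each consisting of a label $\tau e_i$ and a vector $x_i$ of
$w=d-m$ random signs. Here $\tau\approx\sqrt w$ is large enough to dominate the norm of the sign
matrix. The stream ends by repeating the labels of a set $S$ of $k$ rows.

If we erased the signs $x_i$ for $i\in S$, no direction would carry energy above $2\tau^2$. With the
signs present, averaging each of these rows with its repeated label yields energy $2\tau^2+w/2$.
The permitted error is too small to give up all of this surplus. So the output must capture a
constant fraction of the erased signs. The algorithm does not know $S$ while reading the first $m$
rows, so its memory has to do this for every $S$, and Lemma~\ref{lem:bits} says that this costs
$\Omega(mw)$ bits.

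\subsection{Proof of Main Lower Bound}
Let $d=m+w$ and $\tau=\lceil11\sqrt w\,\rceil$, so that $121w\le\tau^2\le144w$. Given
$X\in\{\pm1\}^{m\times w}$ and a set $S\subseteq\{1,\dots,m\}$ of size $k$, define
\[
A=\begin{pmatrix}\tau I_m& X\\ \tau I_S&0\end{pmatrix},
\]
where $I_S$ consists of the rows of $I_m$ indexed by $S$. Write $x_i\in\R^d$ for the $i$th row of
$X$ with $m$ zeros prepended.

\begin{lemma}\label{lem:erase}
Suppose $\|X\|\le\tau$ and $\eps m\le k/600$. If $Q$ projects onto a subspace that is good for $A$,
then $\sum_{i\in S}\|Qx_i\|^2\ge kw/20000$.
\end{lemma}
\begin{proof}
Let $N$ have row $i$ equal to $x_i$ for $i\in S$, and all other rows zero. Up to permuting rows and
columns, $A-N$ is block diagonal with blocks $\binom{\tau I_k}{\tau I_k}$ and
$(\tau I_{m-k}\;\;X')$, where $X'$ holds the rows of $X$ outside $S$. Hence
\begin{equation}\label{eq:erased}
\|A-N\|^2\le2\tau^2 .
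\end{equation}

Next, for each $i\in S$ replace the two rows $\tau e_i+x_i$ and $\tau e_i$ of $A$ by their mean
$\tau e_i+x_i/2$, and set the remaining rows to zero. This projects the columns of $A$ onto a
$k$-dimensional subspace, so
\[
\|A_k\|_F^2\ge k(2\tau^2+w/2),\qquad
\|A-A_k\|_F^2=\|A\|_F^2-\|A_k\|_F^2\le m(\tau^2+w)\le145\,mw .
\]
The projection $P$ in the definition of a good subspace therefore satisfies
\begin{equation}\label{eq:surplus}
\|AP\|_F^2\ge\|A_k\|_F^2-\eps\|A-A_k\|_F^2\ge k(2\tau^2+w/4).
\end{equation}
Now $P=QP$ and $P$ has rank at most $k$. By the triangle inequality, \eqref{eq:erased},
and~\eqref{eq:surplus},
\[
\|NQ\|_F\ge\|NP\|_F\ge\|AP\|_F-\|(A-N)P\|_F
\ge\sqrt k\Big(\sqrt{2\tau^2+w/4}-\sqrt{2\tau^2}\Big)\ge\frac{\sqrt{kw}}{136}.
\]
The last step uses $\sqrt a-\sqrt b\ge(a-b)/(2\sqrt a)$ with $a=2\tau^2+w/4\le17^2w$. Squaring gives
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
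Put $\mu=\min\{d,k/\eps\}$. If $k\ge10^{-6}\mu$, then Lemma~\ref{lem:simple} and $d-r\ge(d-k)/2$
prove the theorem. Otherwise $r\le10^{-6}d$. Let $m$ be the largest multiple of $k$ that is at most
$\mu/600$. Then $m\ge\mu/1200$, $\eps m\le k/600$, and $w=d-m\ge d/2\ge m$.

Draw $X$ uniformly and run the algorithm on the $m$ rows $(\tau I_m\;\;X)$. Split $\{1,\dots,m\}$
into $m/k$ fixed blocks of size $k$. For each block $S$, continue from a copy of the current memory
with the rows $(\tau I_S\;\;0)$. For $i\in S$, let $Q_i$ project onto the resulting output, or put
$Q_i=0$ if that output is not a subspace of dimension at most $r$. Once the coins are fixed, the
whole tuple $(Q_1,\dots,Q_m)$ is a function of one $s$-bit memory state.

By Corollary~\ref{cor:norm} and Markov's inequality, $\Pr[\|X\|>\tau]\le34/121<1/3$. So for each
block, with probability at least $1/3$, the run succeeds and $\|X\|\le\tau$. Applying
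Lemma~\ref{lem:erase} to each block and Lemma~\ref{lem:bits} to the sum,
\[
\frac13\cdot\frac{mw}{20000}\;\le\;\E\sum_{i=1}^m\|Q_ix_i\|^2\;\le\;3s+\frac32mr
\;\le\;3s+3\cdot10^{-6}mw .
\]
Hence $s\ge4\cdot10^{-6}mw=\Omega(\mu d)$.
\end{proof}

\section{Related Work}

\paragraph{Error bounds.}
The algorithm and Theorem~\ref{thm:upper} are due to~\cite{Lib13,GP14,GLPW16}, and the bound on $L$
appears in~\cite{GP14}. The simplest earlier analysis we know is Liberty's~\cite{Lib22}, from which
we take the idea of summing the matrices removed from the covariance. That note proves the
covariance bound only, and for that bound alone our proof is about as long as his. What our
arrangement saves is the separate argument for the projection bound.

\paragraph{Lower bounds.}
Clarkson and Woodruff~\cite{CW09} gave space lower bounds for algorithms that output the low rank
approximation itself. The problem of outputting only a subspace was treated by
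Woodruff~\cite{Woo14}, and the hard instance above is his. Price and Xun~\cite{PX24} analyze a close
relative of it for $k=1$ under a spectral gap assumption. They also restart the algorithm from one
memory state for every row, and argue from constant correlation with the hidden signs. To our
knowledge, the erasure argument of Lemma~\ref{lem:erase} is new. It treats all $k$ rows at once and
needs neither a spectral gap nor information about singular vectors. The proof of
Theorem~\ref{thm:cov} in~\cite{GLPW16} relies on a subspace packing of Kapralov and
Talwar~\cite{KT13}, which we avoid.

\paragraph{Larger output subspaces.}
Some sketching guarantees first project $A$ onto a subspace of dimension above $k$ and then truncate
to rank $k$. It is remarked in~\cite{GLPW16} that the lower bound covers this weaker guarantee, but
the argument there is written for a rank $k$ projection. Theorem~\ref{thm:main} proves the remark
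for subspaces of dimension up to $10^{-6}d$. Some such limit is necessary, because $\R^d$ is always
good.

\paragraph{Tools.}
The ingredients of Lemma~\ref{lem:bits} are standard. The Gaussian linearization is the one used by
Hsu, Kakade, and Zhang~\cite{HKZ12}, and the step through Jensen's inequality is the usual proof of
the maximal inequality~\cite{BLM13}. Corollary~\ref{cor:norm} is the classical net
argument~\cite{Ver18}.

\begin{thebibliography}{99}
\bibitem{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.
\bibitem{CW09} K.~L. Clarkson and D.~P. Woodruff.
Numerical linear algebra in the streaming model. In \emph{STOC}, 2009.
\bibitem{GLPW16} M.~Ghashami, E.~Liberty, J.~M. Phillips, and D.~P. Woodruff.
Frequent Directions: Simple and deterministic matrix sketching.
\emph{SIAM J. Comput.}, 45(5):1762--1792, 2016. We refer to the version arXiv:1501.01711.
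\bibitem{GP14} M.~Ghashami and J.~M. Phillips.
Relative errors for deterministic low-rank matrix approximations. In \emph{SODA}, 2014.
\bibitem{HKZ12} D.~Hsu, S.~M. Kakade, and T.~Zhang.
A tail inequality for quadratic forms of subgaussian random vectors.
\emph{Electron. Commun. Probab.}, 17(52):1--6, 2012.
\bibitem{KT13} M.~Kapralov and K.~Talwar.
On differentially private low rank approximation. In \emph{SODA}, 2013.
\bibitem{Lib13} E.~Liberty. Simple and deterministic matrix sketching. In \emph{KDD}, pages 581--588, 2013.
\bibitem{Lib22} E.~Liberty. Even simpler deterministic matrix sketching. arXiv:2202.01780, 2022.
\bibitem{MG82} J.~Misra and D.~Gries. Finding repeated elements.
\emph{Sci. Comput. Program.}, 2:143--152, 1982.
\bibitem{PX24} E.~Price and Z.~Xun. Spectral guarantees for adversarial streaming PCA. arXiv:2408.10332, 2024.
\bibitem{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
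\bibitem{Woo14} D.~P. Woodruff. Low rank approximation lower bounds in row-update streams. In \emph{NIPS}, 2014.
\end{thebibliography}

\end{document}
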